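\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pat}{\partial_t}
\newcommand{\pay}{\partial_y}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vv}{{\bf v}}
\newcommand{\vm}{{\bf m}}
\newcommand{\va}{{\bf a}}
\newcommand{\vc}{{\bf c}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vj}{{\bf j}}
\newcommand{\vQ}{{\bf Q}}
\newcommand{\rr}{{\bf r}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{{\bf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
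\newtheorem{proposition}[theorem]{Proposition}

\title{Jumps, delta shocks and an exact uniqueness criterion for planar data in the multi--dimensional Chaplygin gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} We consider the Euler equations of the Chaplygin gas in $d\geq 2$ dimensions, with initial data that depend on one variable and join two constant states by an arbitrary profile. If the profile has bounded variation and at least one jump, we construct infinitely many global weak solutions which satisfy the energy equality and are bounded on finite time intervals, even when the 1D solution concentrates mass. This includes every non--constant Riemann problem. We then determine which continuous profiles have a unique admissible solution, in a class where the velocity may be unbounded near $t=0$. Uniqueness holds exactly when a logarithmic integral of the $L^2$ distance from the profile to the $L$-Lipschitz functions diverges. Otherwise there are again infinitely many global solutions.

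\section{Introduction}

The density $\vr>0$ and the velocity $\vv$ of a Chaplygin gas in $\R^d$, $d\geq2$, obey
\begin{equation}\label{eq:euler}
\begin{split}
\pat\vr+\Div(\vr\vv)&=0,\\
\pat(\vr\vv)+\Div(\vr\vv\otimes\vv)-\nabla_x(1/\vr)&=0,\\
(\vr,\vv)(0,\cdot)&=(\vr^0,\vv^0).
\end{split}
\end{equation}
The associated energy inequality is
\begin{equation}\label{eq:energy}
\pat\Big(\frac{\vr|\vv|^2}{2}+\frac1{2\vr}\Big)+\Div\Big[\Big(\frac{\vr|\vv|^2}{2}-\frac1{2\vr}\Big)\vv\Big]\leq0 .
\end{equation}
An {\em admissible weak solution} on $[0,T)$ satisfies \eqref{eq:euler} and \eqref{eq:energy} weakly, with the initial energy given by the data. We require that $\vv\in L^3_{loc}([0,T)\times\R^d)$ and that $\vr,1/\vr$ are bounded on each strip $\{0<t<T'\}$, $T'<T$. The solution is {\em bounded} if $\vv$ is bounded on these strips too.

Write $x=(x',x_d)$, $u=v_d$, $\tau=1/\vr$ and $U=(\tau,\vv)$. We call the data {\em planar} if $U^0$ is a bounded measurable function of $x_d$ with $\inf\tau^0>0$, constant near $-\infty$ and constant near $+\infty$. They are {\em regulated} if $U^0$ has one--sided limits everywhere, as do all $BV$ and all continuous profiles. Riemann data are the case $U^0=U_\pm$ for $\pm x_d>0$. Planar data have an explicit {\em classical 1D solution}, recalled in Section \ref{s:1D}, up to a time $T^*\in[0,\infty]$ at which mass starts to concentrate. For Riemann data, $T^*=0$ if
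\begin{equation}\label{eq:delta}
u_--u_+\geq\tau_-+\tau_+,
\end{equation}
which is the case of a $\delta$-shock \cite{Br}, and $T^*=\infty$ otherwise.

The method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} was brought to compressible Riemann problems by Chiodaroli, De Lellis and Kreml \cite{CDK}. For polytropic gases, shocks cause non--uniqueness \cite{KM}, while rarefaction waves are unique \cite{CC,FK}. Non--uniqueness of the vortex sheet was shown by Krupa and Sz\'ekelyhidi \cite{KS} for a specially constructed pressure, and by Horimoto \cite{Ho} for all positive $C^1$ pressures with $p'>0$. Boutros and Markfelder \cite{BM} obtained, for polytropic gases, a dense set of data with infinitely many admissible solutions on every finite time interval.

Our starting point is the work of B\v rezina, Kreml and M\'acha \cite{BKM} on the Chaplygin gas. They constructed infinitely many bounded admissible solutions for Riemann data with
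\begin{equation}\label{eq:BKM}
u_--u_+>\max\{\tau_-,\tau_+\},
\end{equation}
and obtained the energy equality when in addition $\vr_-=\vr_+$. Our first theorem removes both conditions, as well as the restriction to Riemann data.

\begin{theorem}\label{t:1}
Let the data be planar and regulated, with at least one jump. Then \eqref{eq:euler} has infinitely many bounded admissible weak solutions on $[0,\infty)$ which satisfy \eqref{eq:energy} with equality. For Riemann data with $U_-\neq U_+$ they can be chosen with $\vr,1/\vr,\vv\in L^\infty((0,\infty)\times\R^d)$.
\end{theorem}

The second theorem identifies exactly how much roughness is needed. For a function $F$ on an interval $I$ put
\[
\delta(F,I,L)=\inf\big\{\|F-g\|_{L^2(I)}:\ g\text{ is $L$-Lipschitz}\big\},
\]
and define
\begin{equation}\label{eq:I}
\cI(U^0)=\int_1^\infty\log^+\frac1{\delta(U^0,\R,L)}\,\frac{{\rm d}L}{L^2}\in[0,\infty].
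\end{equation}
We say that an admissible weak solution is of {\em class $\cS$} if it is bounded, or if it is periodic in $x'$ and, on each strip $\{t<T'\}$, its velocity is bounded for large $|x_d|$.

\begin{theorem}\label{t:2}
Let the data be planar, and assume that they are regulated or that $T^*>0$.
\begin{itemize}
\item[(i)] If $\cI(U^0)=\infty$, then $T^*>0$ and every solution of class $\cS$ on $[0,T)$ is the classical 1D solution for $t<\min\{T,T^*\}$. For regulated data, no solution of class $\cS$ exists if $T>T^*$.
\item[(ii)] If $\cI(U^0)<\infty$, there are infinitely many solutions of class $\cS$ on $[0,\infty)$ which satisfy \eqref{eq:energy} with equality and are pairwise different on every interval $(0,T)$. Their velocities belong to $L^p_{loc}([0,\infty)\times\R^d)$ for all $p<\infty$ and are bounded for $t$ in compact subsets of $(0,\infty)$.
\item[(iii)] The solutions in (ii) can be chosen bounded if, for some $x_0\in\R$, one of the functions $F=u^0\pm\tau^0,\,v_1^0,\dots,v^0_{d-1}$ satisfies
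\begin{equation}\label{eq:local}
\int_1^\infty\log^+\frac1{\delta\big(F,(x_0-\frac1L,x_0+\frac1L),L\big)}\,\frac{{\rm d}L}{L^2}<\infty .
\end{equation}
\end{itemize}
\end{theorem}

Parts (i) and (ii) classify all regulated planar data within the class $\cS$. Within the class of bounded solutions, (i) and (iii) give a necessary and a sufficient condition for non--uniqueness, and we do not claim that these coincide.

The proofs have three ingredients. The first is a convex integration scheme in which the density oscillates, so that effective stresses of either sign are available. Oscillating densities were used by Markfelder \cite{Ma1}, and we treat the energy flux as an unknown following Gebhard and Kolumb\'an \cite{GK} and Markfelder \cite{Ma2}. The second is a cascade, in which the energy gained by smoothing the profile at slope $2^{j+1}$ pays for starting to smooth it at slope $2^j$. The third is a feedback which prevents concentration using an arbitrarily small reserve of energy.

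Uniqueness is proved by the relative energy method \cite{Da} and an Osgood argument. For the incompressible Euler equations, see \cite{DIS} for weak--strong uniqueness beyond Lipschitz fields, \cite{Me} for non--uniqueness of power--law vortices, and the recent preprint \cite{Conv} for an Osgood characterization of uniqueness of stationary flows. Logarithmic integrals of approximation errors also occur in Beurling's theory of quasianalyticity \cite{Ko}.

Section \ref{s:1D} recalls the 1D theory. Section \ref{s:sub} reduces non--uniqueness to the existence of a subsolution, and Section \ref{s:cont} continues subsolutions to all times. The two theorems are proved in Sections \ref{s:p1} and \ref{s:p2}. Section \ref{s:max} draws a consequence for the principle of maximal dissipation.

\section{1D solutions}\label{s:1D}

We use the mass coordinate $y=\int_0^{x_d}\vr^0$, with inverse $X^0(y)$, and set $W^0=U^0\circ X^0$. For $Z=(W,\rr,e,f)$, where $W=(\tau,\vv)$ and $\rr\in\R^d$ is an additional stress, consider the linear system
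\begin{equation}\label{eq:lag}
\pat\tau-\pay u=0,\qquad \pat\vv+\pay(\rr-\tau\ve_d)=0,\qquad \pat e+\pay f\leq0 .
\end{equation}
It is understood weakly, with initial values $W^0$ and $e^0=\frac12|W^0|^2$. A solution is {\em conservative} if the last relation is an equality. The energy defect and its flux are
\[
k=e-\tfrac12|W|^2,\qquad q=f+\tau u .
\]

Suppose that $\tau>0$ and that $Z$ and $1/\tau$ are bounded. Define $X$ by $\pay X=\tau$, $\pat X=u$, $X(0,\cdot)=X^0$. Then $(t,y)\mapsto(t,x_d)=(t,X(t,y))$ is bi--Lipschitz. Testing with $\varphi(t,X(t,y))$ shows, as in \cite{Wa}, that any equation or inequality for $\pat g+\pay h$ is equivalent to the same one for
\begin{equation}\label{eq:EL}
\pat(\vr g)+\partial_{x_d}(\vr gu+h),
\end{equation}
initial values included. The pair $(g,h)=(1,0)$ gives the continuity equation. If $\rr=0$ and $k=q=0$, the remaining relations of \eqref{eq:euler}, \eqref{eq:energy} follow from \eqref{eq:lag}.

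The {\em Riemann invariants} $w=u-\tau$, $u+\tau$ and $v_i$ ($i<d$) have speeds $\lambda=1$, $-1$ and $0$. They satisfy
\begin{equation}\label{eq:RI}
(\pat+\lambda\pay)w=-\pay r_i,
\end{equation}
with $i=d$ for the first two. Multiplying by $w$, we see that if $\pay\rr$ is bounded, then $Z$ is conservative exactly when
\begin{equation}\label{eq:k}
\pat k+\pay q=\vv\cdot\pay\rr,\qquad k(0,\cdot)=0.
\end{equation}
Let $\bar Z$ be the conservative solution with $\rr=0$ and $k=q=0$. It is defined for all times, and
\begin{equation}\label{eq:taubar}
\bar\tau(t,y)=\tfrac12\big[(u^0+\tau^0)(y+t)-(u^0-\tau^0)(y-t)\big].
\end{equation}
We define $T^*$ as the supremum of all $T$ such that $\bar\tau$ has a positive lower bound on $(0,T)\times\R$, with $T^*=0$ if there is no such $T$. The classical 1D solution $\bar U$ is $\bar W$ written in the variables $(t,x_d)$ for $t<T^*$.

We shall use two operations on solutions of \eqref{eq:lag}. The first is taking a convex combination $Z=\sum p_jZ_j$. Since $k$ and $q$ are quadratic,
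\begin{equation}\label{eq:convex}
k=\sum p_jk_j+\mathcal V,\qquad \Big|q-\sum p_jq_j\Big|\leq\mathcal V,\qquad\text{where }\ \mathcal V=\frac12\sum p_j|W_j-W|^2 .
\end{equation}
The second is {\em spreading}. Let $k_0\geq0$ be bounded and compactly supported, with integral $m>0$. Let $\ell$ be Lipschitz and non--decreasing, with $\ell(t_0)=0$ and $\ell>0$ for $t>t_0$. Then
\begin{equation}\label{eq:spread}
(k^\ell,q^\ell)(t,y)=\frac12\int_{-1}^1\big(1,c\,\ell'(t)\big)\,k_0(y-c\,\ell(t))\dd c
\end{equation}
solves $\pat k^\ell+\pay q^\ell=0$ with value $k_0$ at $t_0$. Moreover $|q^\ell|\leq\ell'k^\ell$ and $0\leq k^\ell\leq\|k_0\|_\infty$. The function $k^\ell$ is continuous for $t>t_0$, and it equals $m/(2\ell)$ wherever $[y-\ell,y+\ell]$ contains the support of $k_0$.

\section{Subsolutions}\label{s:sub}

From now on $\kappa=1/(4d)$.

\begin{definition}[Subsolution]\label{d:sub}
A {\em subsolution} on $[0,T)$ consists of a solution $Z$ of \eqref{eq:lag} with $\tau>0$, an open set $\Omega\subset(0,T)\times\R$ and a continuous function $M:(0,T)\to[1,\infty)$ such that:
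\begin{itemize}
\item[(i)] $\rr=0$ and $k=q=0$ a.e.\ outside $\Omega$, while $\pat e+\pay f=0$ and $|q|\leq M(t)k$ in $\Omega$;
\item[(ii)] every point of $\Omega$ has a neighbourhood on which, for some constants $\tau^\sharp$ and $k^\flat>0$,
\[
\operatorname{ess\,sup}\tau<\tau^\sharp,\qquad \tau^\sharp|\rr|\leq\kappa k,\qquad k\geq k^\flat ;
\]
\item[(iii)] on each strip $\{0<t<T'\}$, $0<T'<T$, the functions $Z$ and $1/\tau$ are bounded, $\Omega$ is non--empty and bounded, and $M^pk$ is integrable for all $p<\infty$.
\end{itemize}
\end{definition}

\begin{proposition}\label{p:ci}
A subsolution on $[0,\infty)$ yields infinitely many solutions of class $\cS$ on $[0,\infty)$, pairwise different on every interval $(0,T)$, with $\vv\in L^p_{loc}([0,\infty)\times\R^d)$ for all $p<\infty$. For $t<T$ they satisfy
\[
\vr+1/\vr\leq C_T,\qquad|\vv|\leq C_TM(t),
\]
where $C_T$ is independent of $T$ if $Z$ and $1/\tau$ are globally bounded. They satisfy the energy equality if and only if $Z$ is conservative.
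\end{proposition}

We begin the proof with a regularization in the manner of Meyers and Serrin \cite{MS}.

\begin{lemma}\label{l:smooth}
Let $(Z,\Omega,M)$ be a subsolution and $\sigma>0$. There is a subsolution $(Z^*,\Omega,3M)$ which is smooth in $\Omega$ and such that $Z^*-Z$ solves \eqref{eq:lag} with equality and zero initial values. Global boundedness of $Z$ and $1/\tau$ is preserved. The pair $(W,\rr)$ is unchanged at each point in whose $\sigma$-neighbourhood it is constant.
\end{lemma}

\begin{proof}
Take a locally finite cover of $\Omega$ by discs $B_i$ of radii less than $\sigma/3$ with $8B_i\subset\Omega$. Choose them so small that (ii) holds on $2B_i$ and $M$ varies there by at most a factor $2$. Let $\phi_i$ be a subordinate partition of unity. On $2B_i$ we have $Z=\mathcal DP_i$ with $P_i=(\Psi,\psi_0,\dots,\psi_{d-1})\in W^{2,\infty}\times(W^{1,\infty})^d$, where $\mathcal D$ is defined by
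\[
(\tau,u,\tau-r_d)=(\pay^2,\pat\pay,\pat^2)\Psi,\quad (e,f)=(\pay,-\pat)\psi_0,\quad (v_l,r_l)=(\pay,-\pat)\psi_l\quad(1\leq l<d).
\]
With mollifiers $\eta_i$ of small radii put
\[
Z^*=Z+\sum_i\mathcal D\big[\phi_i(\eta_i*P_i-P_i)\big].
\]
If $(W,\rr)$ is constant on $2B_i$, we mollify only $\psi_0$. The $P_i$ differ by polynomials on overlaps, so $Z^*$ is smooth in $\Omega$.

In $\Omega$ we have $Z^*=\sum\phi_i\,\eta_i*Z+\sum o_i$, where $o_i$ is supported in $B_i$ and tends to zero uniformly with the radius of $\eta_i$. Each disc meets finitely many others. We can therefore choose the radii so that, for every $l$, the values of $Z^*$ on $B_l$ lie within any prescribed distance of the closed convex hull of the essential range of $Z$ on $2B_l$. On this compact hull $\tau|\rr|<\kappa k$ and $|q|\leq2k\inf_{2B_l}M$. Hence we can arrange that $\tau^*|\rr^*|<\kappa k^*$ and $|q^*|\leq3Mk^*$ in $\Omega$, and that the bounds on $Z$ and $1/\tau$ at most double. By continuity, (ii) holds for $Z^*$. We can also arrange that $\sum\|o_i\|_\infty\leq1$ and $\int_\Omega \exp(M)|Z^*-Z|\leq1$, which gives (iii). Finally, the series converges boundedly, and its terms are compactly supported solutions of \eqref{eq:lag} with equality.
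\end{proof}

Next we consider states $z=(\vr,\vm,\sS,E,\vQ)$, with $\sS$ a symmetric matrix, and the system
\begin{equation}\label{eq:lin}
\pat\vr+\Div\vm=0,\qquad\pat\vm+\Div\sS=0,\qquad\pat E+\Div\vQ=0 .
\end{equation}
A state $\dot z$ is a {\em wave direction} if $h(\xi\cdot(t,x))\dot z$ solves \eqref{eq:lin} for some $\xi\neq0$ and all functions $h$. On $\{\vr>0\}$ we introduce smooth coordinates $(\vr,\vv,\theta,\sR,\vj)$ by
\begin{equation}\label{eq:coord}
\vm=\vr\vv,\quad\sS=\vr\vv\otimes\vv+\sR-\theta\id,\quad2E=\vr|\vv|^2+\tr\sR+\theta,\quad\vQ=(E-\theta)\vv+\sR\vv+\vj .
\end{equation}
Note that $\theta=(2E-\tr\sS)/(d+1)$ is linear in $z$. Put $\tau=1/\vr$, $s=\theta-\tau$ and $\Delta=s+\tr\sR$. The states of the Chaplygin gas form the set $K=\{s=0,\ \sR=0,\ \vj=0\}$.

Fix $\Gamma,N>1$. When $\sR>0$, write $\vc=\vv+\sR^{-1}\vj$. Define
\[
\cU_0=\big\{s=0,\ \ \Gamma^{-1}<\tau<\Gamma,\ \ \sR>0,\ \ |\vc|<N,\ \ |\vv-\vc|^2+\tau\tr\sR<N^2\big\}.
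\]
For $a>0$ let $z[a]$ be the state with coordinates $(1/a,\vv,a,\sR+(a-\theta)\ve_1\otimes\ve_1,\vj)$. Let $\cU$ be the set of all $z$ for which there are $\tau_1>\tau>\tau_2>0$ with
\begin{equation}\label{eq:U}
(\tau_1-\tau)(\tau-\tau_2)=s\tau,\qquad z[\tau_1],\,z[\tau_2]\in\cU_0 .
\end{equation}
This set is open, as one sees by keeping $\tau_1$ fixed and solving for $\tau_2$.

\begin{lemma}\label{l:geom}
\begin{itemize}
\item[(a)] If \eqref{eq:U} holds, the open segment from $z[\tau_1]$ to $z[\tau_2]$ contains $z$, lies in $\cU$ and has a wave direction.
\item[(b)] For $z\in\cU_0$ there is a wave direction $\dot z$ with $\dot\vr=\dot\theta=0$, $|\dot z|\geq\Delta(z)/(4dN)$ and $z+[-1,1]\dot z\subset\cU_0$.
\item[(c)] Each point of $\cU_0$ has a neighbourhood whose intersection with $\{s>0\}$ lies in $\cU$.
\item[(d)] $\cU$ is bounded, $\Delta>0$ on $\cU$, and $\overline{\cU}\cap\{\Delta=0\}\subset K$.
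\end{itemize}
\end{lemma}

\begin{proof}
(a) The equation in \eqref{eq:U} says that $(\vr,\theta)$ lies on the chord joining the points $(1/\tau_i,\tau_i)$. Move $(\vr,\theta)$ along this chord, keeping $\vv$, $\vj$ and $\sR-\theta\ve_1\otimes\ve_1$ fixed. The states $z[\tau_i]$ do not change, and $z$ moves on a line with
\[
\dot\vm=\dot\vr\vv,\quad\dot\sS=\dot\vr\vv\otimes\vv+\dot\theta(\ve_1\otimes\ve_1-\id),\quad\dot E=\tfrac12\dot\vr|\vv|^2+\dot\theta,\quad\dot\vQ=\tfrac12\dot\vr|\vv|^2\vv+\dot\theta v_1\ve_1 .
\]
This is a wave direction with $\xi=(-v_1,\ve_1)$.

(b) Let $\va$ be a unit eigenvector for the largest eigenvalue of $\sR$, and $b=(\vv-\vc)\cdot\va$. Keep $\vr,\theta,\vc$ fixed and replace $(\vv,\sR)$ by
\[
\big(\vv+h\va,\ \sR-\vr(h^2+2bh)\,\va\otimes\va\big).
\]
This preserves $|\vv-\vc|^2+\tau\tr\sR$. For $|h|\leq\tau\tr\sR/(4dN)$ it also preserves $\sR>0$, since then $\vr|h^2+2bh|\leq3N\vr|h|<\tr\sR/d$. In \eqref{eq:coord}, where now $\vQ=(E-\theta)\vv+\sR\vc$, the terms with $h^2$ cancel. The coefficients of $h$ are
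\[
\dot\vm=\vr\va,\quad\dot\sS=\vr(\vv\otimes\va+\va\otimes\vv-2b\,\va\otimes\va),\quad\dot E=\vr\,\vc\cdot\va,\quad\dot\vQ\in\dot E\vv+\R\va .
\]
They form a wave direction with $\xi=(-\vv\cdot{\bf n},{\bf n})$, for any unit vector ${\bf n}\perp\va$. Multiply it by $\tau\tr\sR/(4dN)$.

(c) Take $\tau_{1,2}=\tau\pm\sqrt{s\tau}$.

(d) The set $\cU_0$ is bounded, and on it $\sR>0$ and $|\vj|\leq N\tr\sR$. These properties pass to $\cU$ along the segments in (a), on which $\sR$ is affine and $\vj$ is constant. Also $s>0$ on $\cU$. The claims follow.
\end{proof}

\begin{lemma}\label{l:baire}
Let $\mathcal B\subset\R^{1+d}$ be a bounded open box and $\bar z\in C(\overline{\mathcal B};\cU)$. There are infinitely many $\zeta\in L^\infty(\R^{1+d})$ which vanish outside $\mathcal B$, solve \eqref{eq:lin} in $\R^{1+d}$ and satisfy $\bar z+\zeta\in K\cap\overline{\cU}$ a.e.\ in $\mathcal B$.
\end{lemma}

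\begin{proof}
We follow the Baire category scheme of \cite{DS1}. A {\em perturbation} in an open set $O$ means a solution of \eqref{eq:lin} in $C_c^\infty(O)$. Perturbations have zero mean.

{\em Step 1.} Let $\dot z$ be a wave direction with $|\xi|=1$, and let $O$ be bounded and open. We claim that there is a perturbation in $O$, with values arbitrarily close to $[-1,1]\dot z$, which equals each of $\pm\dot z$ on an open set of measure at least $|O|/3$. Indeed, there are vectors $b_l\perp\xi$ with
\[
\begin{pmatrix}\dot\vr&\dot\vm^T\\ \dot\vm&\dot\sS\end{pmatrix}=\sum_{l\geq1}\pm\, b_l\otimes b_l,\qquad(\dot E,\dot\vQ)=b_0 .
\]
Put $D_l=b_l\partial_\xi-\xi\partial_{b_l}$ and $\mathcal P\psi=(\sum\pm D_l\otimes D_l\psi,\ D_0\partial_\xi\psi)$. Then $\mathcal P\psi$ solves \eqref{eq:lin} for every $\psi$, and $\mathcal P[H(\xi\cdot(t,x))]=H''\dot z$. Choose a smooth periodic $H$ with $|H''|\leq1$ such that $H''$ equals each of $\pm1$ on an interval of two fifths of the period. Take $\psi=\chi n^{-2}H(n\xi\cdot(t,x))$, where the cut--off $\chi$ equals $1$ on most of $O$ and $n$ is large.

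{\em Step 2.} There is $c>0$ such that each $z\in\cU$ admits a perturbation $\zeta$ in the unit cube with $z+\zeta\in\cU$ and $\int|\zeta|\geq c\Delta(z)$. To see this, let $z_1$ be the endpoint nearer to $z$ of the segment in Lemma \ref{l:geom}(a), and let $\dot z$ be given by (b) at $z_1$. By (c) and compactness, we can choose $z'$ between $z$ and $z_1$ with $|z'-z|\geq\frac12|z_1-z|$ and $z'+[-1,1]\dot z\subset\cU$. Apply Step 1 to $z'-z$, and then to $\dot z$ on the open set where the value $z'$ is taken. The resulting field takes each value $z'\pm\dot z$ on a set of measure at least $1/9$. Thus $\int|\zeta|\geq\frac19\max\{|z'-z|,|\dot z|\}$, while $\Delta(z)\leq\Delta(z_1)+C|z_1-z|$.

{\em Step 3.} Let $\mathcal X_0$ be the set of perturbations $\zeta$ in $\mathcal B$ with $\bar z+\zeta\in\cU$, and let $\mathcal X$ be its weak $L^2$ closure, a compact metrizable space. Given $\zeta\in\mathcal X_0$, place rescaled copies of the fields from Step 2 in the cubes of a fine grid. Finitely many such fields suffice, because the range of $\bar z+\zeta$ is compact and $\cU$ is open. Refining the grid gives $\zeta^l\in\mathcal X_0$ with
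\[
\zeta^l\rightharpoonup\zeta,\qquad\|\zeta^l-\zeta\|_{L^1}\geq\frac c2\int_{\mathcal B}\Delta(\bar z+\zeta).
\]
The identity map from $\mathcal X$ to strong $L^2$ is a pointwise limit of mollifications, so its points of continuity are dense. Let $\zeta$ be such a point, and let $\zeta_n\in\mathcal X_0$ converge to it weakly, hence strongly. The last display and a diagonal argument give $\int\Delta(\bar z+\zeta_n)\to0$. By Lemma \ref{l:geom}(d), $\bar z+\zeta\in K\cap\overline{\cU}$ a.e. Since $0\in\mathcal X$ does not have this property, the dense set of such $\zeta$ is infinite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ci}]
By Lemma \ref{l:smooth} we may assume that $Z$ is smooth in $\Omega$. Pass to the variables $(t,x_d)$ and define a field $\bar z$ through \eqref{eq:coord}, with the given $\vv$ and
\[
\vr=\frac1\tau,\qquad s=2\kappa\vr k,\qquad\sR=\begin{pmatrix}\beta\,\id_{d-1}&\rr'\\ \rr'^T&r_d+s\end{pmatrix},\qquad\vj=(q-\rr\cdot\vv)\ve_d .
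\]
Here $\rr=(\rr',r_d)$, and $\beta$ is determined by $\tr\sR+s=2\vr k$. Then
\[
\sS\ve_d=\vr u\vv+\rr-\tau\ve_d,\qquad E=\vr e,\qquad Q_d=\vr eu+f .
\]
By \eqref{eq:EL}, $\bar z$ satisfies the first two equations of \eqref{eq:lin} and $\pat E+\Div\vQ\leq0$, with the correct initial values. Equality holds exactly when $Z$ is conservative. Outside the image $\Omega'$ of $\Omega$ we have $\bar z\in K$.

In $\Omega'$ we have $|\rr|<s/2$. Hence $(d-1)\beta\geq(4d-\frac52)s$, so that $\beta\geq4s$ and
\[
\sR-2s\,\ve_1\otimes\ve_1\geq\tfrac s4\,\id .
\]
The numbers $\tau_1=\tau+\max\{\tau,2s\}$ and $\tau_2=\tau-\min\{s,\tau/2\}$ solve the equation in \eqref{eq:U}, and $\tau_i-\theta\geq-2s$. Since $|\vj|\leq CMs$, it follows that $\bar z\in\cU$ with $\Gamma=C$ and $N=CM(t)$. Here $C$ depends only on $d$ and the bounds for $Z$ and $1/\tau$.

Decompose $\Omega'$ into countably many closed squares of side at most $1$ with disjoint interiors. We require that on each square $M$ varies by at most a factor $2$, and that $|\vv-\vv_0|^2\leq k$, where $\vv_0$ is the value at the centre. Apply Lemma \ref{l:baire} on the product $\mathcal B$ of each square with $(0,1)^{d-1}$, and repeat the result periodically in $x'$. Let $(\tilde\vr,\tilde\vv)$ be the density and velocity of the resulting $K$-valued field. The stated pointwise bounds follow from the definition of $\cU$.

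The function $z\mapsto\vr|\vv-\vv_0|^2+\tr\sR$ is linear, and $\zeta$ has zero mean. Therefore, for $p\geq2$,
\[
\int_{\mathcal B}|\tilde\vv-\vv_0|^p\leq C\sup_{\mathcal B}M^{p-2}\int_{\mathcal B}\big(\vr|\vv-\vv_0|^2+\tr\sR\big)\leq C\int_{\mathcal B}M^{p-2}k .
\]
Summing over the boxes gives $\tilde\vv\in L^p_{loc}$ up to $t=0$. In particular the sum of all the fields $\zeta$ converges in $L^1_{loc}(\R^{1+d})$ and solves \eqref{eq:lin}. Adding it to $\bar z$ changes neither the weak formulations nor the initial values. Thus $(\tilde\vr,\tilde\vv)$ is a solution of class $\cS$. To obtain the $n$-th solution, use the $n$-th of a sequence of distinct fields $\zeta$ in every box.
\end{proof}

\section{Continuation of subsolutions}\label{s:cont}

\begin{proposition}\label{p:cont}
Let $(Z,\Omega,M)$ be a conservative subsolution on $[0,T)$. Suppose that $[t_1,t_2]\times[-Y,Y]\subset\Omega$ with $t_1<t_2$, and that $(W,\rr)$ is constant on each of the two sets $[t_1,t_2]\times\{\pm y>Y-1\}$. Then there is a conservative subsolution on $[0,\infty)$ with the same data, in which $M$ is replaced by $3M$ near $t=0$.
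\end{proposition}

The tangential velocity plays no role in the main step, so in the next lemma $W=(\tau,u)$.

\begin{lemma}\label{l:control}
Let $W_0=(\tau_0,u_0)$ be smooth and constant near $\pm\infty$, with $\tau_0>0$, and let $0<\ep<1$. There is $r\in C_c^\infty((0,1)\times\R)$ such that the solution of $\pat\tau=\pay u$, $\pat u=\pay(\tau-r)$ with data $W_0$ satisfies, for $0\leq t\leq1$,
\[
\tau>0,\qquad\int_\R\tau|r|\dd y\leq3\ep,\qquad\gamma(t):=\int_0^t\!\!\int_\R u\,\pay r\geq-\ep .
\]
\end{lemma}

\begin{proof}
It suffices to find a step function $t\mapsto r(t,\cdot)\in C_c^\infty(\R)$ for which these bounds hold with $2\ep$ and $-\ep/2$. Indeed, cutting $r$ off near finitely many times changes the solution arbitrarily little. We construct $r$ in phases.

Suppose that a phase starts at $t_n<1$ from a smooth state $(\tau_n,u_n)$, constant near $\pm\infty$, with $\tau_n>0$. Let $W^r$ be its evolution under a stress $r$, let $W^{\rm f}$ be its free evolution, and put $\gamma^r(t)=\int_{t_n}^t\int u^r\pay r$. The energy identity for $W^r-W^{\rm f}$ gives
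\begin{equation}\label{eq:gamma}
\gamma^r(t)=-\int_{t_n}^t\!\!\int_\R r\,\pay u^{\rm f}-\frac12\|(W^r-W^{\rm f})(t)\|_{L^2}^2 .
\end{equation}
Let $\eta\geq0$ be an even mollifier in $y$ of radius $h$. We define an auxiliary stress $\tilde r$ successively on the intervals of a partition of $[t_n,1]$. Write $G=(\eta*\pay u^{\tilde r})/\tau_n$. On the interval starting at $t'$, choose a maximum point $y'$ of $|G(t',\cdot)|$ and set
\[
\tilde r(t,y)=-\ep\,\sgn G(t',y')\,\frac{\eta(y-y')}{\tau_n(y')} .
\]
On this interval $\frac{\rm d}{{\rm d}t}\gamma^{\tilde r}=\ep\,\sgn G(t',y')\,G(t,y')$. All $y$-derivatives of $\tilde r$ are bounded independently of the partition, and hence so is $\pat G$. For a sufficiently fine partition, therefore,
\[
\gamma^{\tilde r}(t)\geq\ep g(t)-\frac\ep{16},\qquad\text{where }\ g(t)=\int_{t_n}^t\|G\|_{L^\infty(\R)} .
\]
The stress we actually use is $r=\eta*\tilde r$. We have
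\[
W^r-W^{\rm f}=\eta*(W^{\tilde r}-W^{\rm f}),\qquad \pat(\eta*\tau^{\tilde r})=\tau_nG,\qquad \|\tilde r(t)\|_{L^1}\leq\ep/\min\tau_n .
\]
Together with \eqref{eq:gamma} this gives
\[
\gamma^r\geq\gamma^{\tilde r}-C_nh,\qquad|\tau^r-\tau_n|\leq g\,\tau_n+C_nh,
\]
with $C_n$ independent of $h$ and of the partition. We end the phase when $g$ reaches $1/4$, or at time $1$ if that comes first. Choosing first $h$ small and then the partition fine, we obtain throughout the phase
\[
\tfrac12\tau_n\leq\tau^r\leq\tfrac32\tau_n,\qquad\int\tau^r|r|\dd y\leq2\ep,\qquad\gamma^r\geq\ep g-\ep/8 .
\]
Every phase ending before time $1$ thus increases $\gamma$ by at least $\ep/8$, and $\gamma\geq-\ep/8$ at all times.

To see that there are finitely many phases, we bound $\gamma$ from above. Let $\pay X=\tau$, $\pat X=u$, and define $V=(V_1,V_2)$ by $V(X(0,y))=W_0(y)$. Choose $R$ so that $V'$ is supported in $[-R,R]$. Put $H=\frac12\int|W-V(X)|^2\dd y$. With $V$ and $V'$ evaluated at $X$, integration by parts gives
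\[
H'+\gamma'=\int\Big[\tau(\tau-V_1)V_2'+\tau(u-V_2)V_1'-u\,(W-V)\cdot V'-\tau rV_2'\Big]\dd y\leq C(H+|J|+1),
\]
where $J=\{y:|X|\leq R\}$. At each point either $\tau$ or $|W-V|$ is at least $\frac12\min\tau_0$, and $\int_J\tau\dd y=2R$. Hence $|J|\leq C(H+1)$. These constants depend only on $W_0$. Since $H(0)=0$ and $\gamma\geq-1$, Gronwall's lemma bounds $H$, and then $\gamma$, independently of the number of phases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cont}]
Apply Lemma \ref{l:smooth} with small $\sigma$. For almost every $t_0$ near $(t_1+t_2)/2$, the slices of $W$ and $e$ at $t_0$ are their weak traces, and they have the following property:
\begin{itemize}
\item[($*$)] $W$ is smooth and constant near $\pm\infty$, with $\tau>0$; the defect $k_0=k(t_0,\cdot)$ is non--negative, bounded and compactly supported, with integral $m>0$.
\end{itemize}
We continue from such a state to time $t_0+1$. Take $\rr=r\ve_d$ with $r$ from Lemma \ref{l:control}, shifted in time, and keep $v_1,\dots,v_{d-1}$ stationary. The function $P=2\tau|r|/\kappa$ is Lipschitz, and $\int P\dd y-\gamma\leq m/4$ if $\ep$ is small. Choose $Y_1$ so that $k_0$ and $r$ are supported in $|y|<Y_1$. Spread $k_0$ by \eqref{eq:spread}, with a function $\ell$ which reaches $2Y_1$ before $r$ is switched on and then stays constant. Set
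\[
k=k^\ell+P+\frac{\gamma-\int P\dd y}{2Y_1}\,\one_{|y|<Y_1},\qquad q=q^\ell+\int_{-\infty}^y\big(u\,\pay r-\pat(k-k^\ell)\big).
\]
Then the equation in \eqref{eq:k} holds. The bounded functions $k-k^\ell$ and $q-q^\ell$ vanish unless $|y|\leq Y_1$ and $\ell=2Y_1$, and in that region $k^\ell=m/(4Y_1)$. Consequently
\[
k\geq P+\tfrac12k^\ell,\qquad|q|\leq Ck .
\]
As $\tau$ is continuous, Definition \ref{d:sub} holds for $t_0<t<t_0+1$ with $\Omega=\{k^\ell>0\}$. The state at time $t_0+1$ again satisfies ($*$), so we can iterate. The lines $t=t_0+n$ are left out of $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:p1}

We first show how to extract energy from a rough Riemann invariant. Let $B\geq1$ bound the absolute values of all Riemann invariants $w^0$ of $W^0$, and put $\nu=\kappa/(10B)$.

\begin{lemma}\label{l:block}
Let $w$ be a Riemann invariant with speed $\lambda$, and let $I$ be a compact interval. Given $L\geq1$, $0<\ep\leq a\leq\frac14$ and $\sigma>0$, put
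\[
t_*=\sigma+\frac{2+\log(a/\ep)}{\nu L},\qquad\mathcal C=\{(t,y):\ \operatorname{dist}(y,I+\lambda\sigma)\leq t-\sigma\}.
\]
There are a conservative solution $Z$ of \eqref{eq:lag} on $[0,t_*]$, equal to $\bar Z$ outside $\mathcal C$, and a function $0\leq P\leq11B^2a$, such that
\begin{equation}\label{eq:block}
|W-\bar W|\leq3Ba,\qquad k\geq\tfrac14P-2B^2\ep\one_{\mathcal C},\qquad|k|,|q|\leq2P,\qquad|\rr|\leq\nu P .
\end{equation}
Each Riemann invariant differs from that of $\bar W$ by at most $3Ba$. At time $t_*$ the defect $k$ is non--negative and supported in $I+\lambda t_*$, with integral at least $\frac a4\delta(w^0,I,L)^2$.
\end{lemma}

\begin{proof}
Let $g$ be the projection of $w^0$ in $L^2(I)$ onto the closed convex set of $L$-Lipschitz functions. Truncation shows that $|g|\leq B$, and adding constants shows that $\int_I(w^0-g)=0$. Let $\Phi$ be the primitive of $w^0-g$ vanishing at the ends of $I$, extended by zero. The variational inequality for $g$ reads $\int\Phi(g'-\tilde g')\leq0$ whenever $|\tilde g'|\leq L$. Taking $\tilde g'=-L\sgn\Phi$, we find
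\begin{equation}\label{eq:Phi}
g'\Phi=-L|\Phi|\quad\text{a.e.}
\end{equation}
Thus $g$ has constant slope $\pm L$ on each component of $\{\Phi\neq0\}$, and these components have length at most $2B/L$. Hence
\[
|\Phi'|\leq2B,\qquad L|\Phi|\leq2B^2,\qquad\|\Phi'\|_{L^2}=\delta(w^0,I,L).
\]

Let $\alpha(t)$ vanish for $t\leq\sigma$ and rise linearly to $\nu L\ep$ in time $1/(\nu L)$. Let it then solve $\alpha'=\nu L\alpha$ until it reaches $\nu La$, and finally decrease linearly to $0$ in time $1/(\nu L)$, that is, at $t_*$. With $A(t)=\int_0^t\alpha$ we have
\begin{equation}\label{eq:alpha}
\alpha\leq\nu L(\ep+A),\qquad\int_0^t|\alpha'|\leq2\nu L(\ep+A),\qquad a\leq A(t_*)\leq\tfrac32a .
\end{equation}
From now on $\Phi$ and $g$ are evaluated at $y-\lambda t$. Let the component $r_i$ in \eqref{eq:RI} be $\alpha\Phi$, and let the other components of $\rr$ vanish. Every Riemann invariant changes by at most $2BA\leq3Ba$, and only in $\mathcal C$. On the support of $\Phi$ we have $w=g+(1-A)\Phi'$.

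If $\lambda=\pm1$, let $w^*$ be the invariant with speed $-\lambda$. If $\lambda=0$, put $w^*=0$. In both cases $|w^*|\leq2B$ and $(1+\lambda^2)\vv\cdot\pay\rr=\alpha\Phi'(w+w^*)$. From \eqref{eq:Phi} and from \eqref{eq:RI} for $w^*$ we obtain
\begin{align*}
\alpha\Phi'w&=\alpha\big[(1-A)\Phi'^2+L|\Phi|+(g\Phi)'\big],\\
\alpha\Phi'w^*&=\tfrac\lambda2\big[\alpha'\Phi w^*-(\pat-\lambda\pay)(\alpha\Phi w^*)-\tfrac12\pay(\alpha\Phi)^2\big].
\end{align*}
Therefore \eqref{eq:k} is solved by
\[
(1+\lambda^2)k=h-\tfrac\lambda2\alpha\Phi w^*,\qquad(1+\lambda^2)q=\lambda h+\tfrac12\alpha\Phi w^*+\alpha g\Phi-\tfrac\lambda4(\alpha\Phi)^2,
\]
where
\[
h=\big(A-\tfrac12A^2\big)\Phi'^2+AL|\Phi|+\tfrac\lambda2\Phi\int_0^t\alpha'(t')\,w^*(t',y-\lambda t+\lambda t')\dd t' .
\]
Consider, in either formula, all terms other than the first two terms of $h$. By \eqref{eq:alpha} their absolute values add up to at most
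\[
5B\nu(\ep+A)L|\Phi|\leq\tfrac12(\ep+A)L|\Phi| .
\]
This gives \eqref{eq:block} with $P=A\Phi'^2+(\ep+A)L|\Phi|$ for $t\geq\sigma$, and $P=0$ before. At $t_*$ we have $A\geq a\geq\ep$, and the same estimate gives $k\geq\frac a4\Phi'^2$.
\end{proof}

The solution in Lemma \ref{l:block} borrows an energy density $2B^2\ep$. We now let each scale borrow from the next finer one.

\begin{proposition}\label{p:cascade}
Let $T^*>0$. Suppose that there are Riemann invariants $w_j$ and compact intervals $I_j$, contained in a fixed bounded set, such that
\begin{equation}\label{eq:sum}
\sum_j2^{-j}\log^+\frac1{\delta(w_j^0,I_j,2^j)}<\infty .
\end{equation}
Then there is a conservative subsolution on $[0,\infty)$. If $w_j$ is independent of $j$ and $I_j\subset[y_0-C2^{-j},y_0+C2^{-j}]$, then $M$ is bounded near $t=0$. If in addition $\bar\tau$ has a positive lower bound on $(0,\infty)\times\R$, then $Z$, $1/\tau$ and $M$ can be taken globally bounded.
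\end{proposition}

\begin{proof}
Fix $0<T<\min\{1,T^*\}$, and let $\tau_*>0$ be a lower bound of $\bar\tau$ for $t<T$ (for all $t$, in the last case). Let $\lambda_j$ be the speed of $w_j$, and put
\[
\delta_j=\min\{1,\delta(w_j^0,I_j,2^j)\},\quad D=3+\operatorname{diam}\bigcup I_j,\quad a_j=2^{-j^2},\quad\ep_j=\frac{a_{j+1}\delta_{j+1}^2}{64B^2D}.
\]
Since $\log(a_j/\ep_j)\leq C(j+\log(1/\delta_{j+1}))$, condition \eqref{eq:sum} allows us to define times $\sigma_j,t_j\downarrow0$ by
\[
\sigma_j=t_{j+1}+2^{-j},\qquad t_j=\sigma_j+\frac{2+\log(a_j/\ep_j)}{\nu2^j}.
\]
Choose $j_0\geq2$ with $t_{j_0}<T/2$ and $3Ba_{j_0}\leq\tau_*/2$. For $j\geq j_0$, let $Z_j,P_j,\mathcal C_j$ be given by Lemma \ref{l:block} for $w_j,I_j,2^j,\ep_j,a_j,\sigma_j$. Continue $Z_j$ beyond $t_j$ with $\rr=0$, spreading its defect with a function $\ell_j$. The bound $|W_j-\bar W|\leq3Ba_j$ persists, and $W_j=\bar W$ outside $\mathcal C_j$.

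We take $\ell_{j_0}=\Lambda(t-t_{j_0})$ with a constant $\Lambda\geq1$. For $j\geq j_0$ let
\[
D_j=\operatorname{diam}\big((I_{j+1}+\lambda_{j+1}t_{j+1})\cup(I_j+\lambda_j\sigma_j)\big).
\]
Let $\ell_{j+1}$ grow linearly from $0$ to $D_j$ on $[t_{j+1},\sigma_j]$, and with slope $1$ afterwards. Then $k_{j+1}>0$ on $\mathcal C_j$, and
\begin{equation}\label{eq:seed}
k_{j+1}\geq\frac{a_{j+1}\delta_{j+1}^2}{8D}=8B^2\ep_j\qquad\text{on }\mathcal C_j\cap\{t<1\}.
\end{equation}

With $p_j=2^{j_0-j-1}$ define
\[
Z=\sum_{j\geq j_0}p_jZ_j,\qquad\Sigma=\sum_{j\geq j_0}p_jk_j\one_{t>t_j},\qquad\Omega=\{\Sigma>0\}.
\]
The $Z_j$ are uniformly bounded, so $Z$ is a bounded conservative solution. For $t<T$ it satisfies $\tau_*/2\leq\tau\leq\frac74B$. The function $\Sigma$ is lower semicontinuous. Hence $\Omega$ is open, and $\Sigma$ has local positive lower bounds in it. The set $\Omega$ contains all the cones $\mathcal C_j$, and so $Z=\bar Z$ outside $\Omega$.

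At a given time, at most one index $j$ satisfies $\sigma_j\leq t\leq t_j$. Put $P=p_jP_j$ for this index, and $P=0$ if there is none. By \eqref{eq:convex}, \eqref{eq:block} and \eqref{eq:seed},
\[
k\geq\tfrac14P+\tfrac12\Sigma+\mathcal V,\qquad|\rr|\leq\nu P\leq4\nu k,\qquad|q|\leq2P+\Sigma\sup_{j:\,t_j<t}\ell_j'(t)+\mathcal V .
\]
Thus Definition \ref{d:sub}(ii) holds with $\tau^\sharp=2B$. The slope of $\ell_{j+1}$ differs from $1$ only on $(t_{j+1},\sigma_j)$, where it is $2^jD_j$. We can therefore choose a continuous $M$ with $|q|\leq Mk$ and $M\leq C2^j$ for $t\geq t_{j+1}$. Since $k\leq C2^{-j^2}$ for $t\leq t_j$, every $M^pk$ is integrable near $t=0$. So $Z$ is a subsolution on $[0,T)$.

The pair $(W,\rr)$ does not depend on $\Lambda$. For large $\Lambda$, Proposition \ref{p:cont} therefore applies with the time interval $[\frac23T,\frac34T]$. Under the additional assumptions on $w_j$ and $I_j$ we have $D_j\leq C2^{-j}$, so $M$ can be taken constant. If also $\bar\tau\geq\tau_*$ for all times, then $Z$ itself is a subsolution on $[0,\infty)$ with global bounds.
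\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Only finitely many jumps satisfy \eqref{eq:delta}. Let $y_1,\dots,y_n$ be their positions. By \eqref{eq:taubar}, the existence of one--sided limits and compactness, $\bar\tau$ has a positive lower bound for small $t$ outside the cones $|y-y_i|\leq t$.

{\em Case $n=0$.} Here $T^*>0$, and for Riemann data $\bar\tau$ has a global positive lower bound. Some Riemann invariant $w^0$ jumps at some point $y_0$. For any function $F$ and $0<h_L\leq1/L$, the triangle inequality shows that
\begin{equation}\label{eq:lower}
\begin{split}
&|F(y_0+h)-F(y_0-h)|\geq4Lh\quad\text{for }0<h<h_L\\
&\qquad\text{implies}\qquad\delta\big(F,[y_0-\tfrac1L,y_0+\tfrac1L],L\big)^2\geq\tfrac23L^2h_L^3 .
\end{split}
\end{equation}
For $F=w^0$ and large $L$ we can take $h_L=c/L$. Hence \eqref{eq:sum} holds with $w_j=w$ and $I_j=[y_0-2^{-j},y_0+2^{-j}]$. Propositions \ref{p:cascade} and \ref{p:ci} finish this case.

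{\em Case $n\geq1$.} Consider one of these jumps, placed at $y=0$, with limits $W_\pm$. We start from the fan of \cite{BKM}, written in the mass coordinate and with its two energies chosen separately. Let $h_\pm=\tau_\pm-\ep$, with $\ep$ so small that $0<\ep<\frac\kappa4\min h_\pm$. By \eqref{eq:delta} there is $\varpi>0$ such that
\[
\lambda_-h_-+\lambda_+h_+=u_--u_+,\qquad\text{where }\ \lambda_\pm=\sqrt{1+\varpi/h_\pm}>1 .
\]
For $\pm y>\lambda_\pm t$ let $Z^{\rm fan}$ be given by $W=W_\pm$, $\rr=0$ and $k=q=0$. For $0<\pm y<\lambda_\pm t$ keep the tangential velocity of $W_\pm$ and set
\[
\tau=\ep,\qquad u=u_\pm\pm\lambda_\pm h_\pm,\qquad\rr=\varpi\ve_d,\qquad k=\tfrac12\varpi h_\pm,\qquad q=\varpi u .
\]
All fluxes in \eqref{eq:lag} are continuous at $y=0$. On an edge with speed $\lambda=\pm\lambda_\pm$, the Rankine--Hugoniot conditions reduce to
\[
\lambda[\tau]=-[u],\qquad\lambda[u]=[r_d-\tau],\qquad[k]=-\tfrac12\varpi[\tau],
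\]
and they are satisfied. So $Z^{\rm fan}$ is a conservative solution with the Riemann data $W_\pm$.

We next redistribute its energy. If $\phi$ is a compactly supported step function with zero integral, the pair
\begin{equation}\label{eq:redis}
\Big(\phi(\xi),\ \xi\phi(\xi)-\int_{-\infty}^\xi\phi\Big),\qquad\xi=y/t,
\end{equation}
solves $\pat e+\pay f=0$ with zero initial value. Put $c=\frac14\varpi\min h_\pm$, so that $\ep\varpi<\kappa c$, and choose $b$ with $\varpi\max\tau_\pm<\kappa b$. Let $J$ consist of two short open intervals around $-\lambda_-$ and $\lambda_+$, with $b|J|<c(\lambda_-+\lambda_+)$. For large $\Lambda$ we take
\[
\phi=b\one_J-c\one_{(-\lambda_-,\lambda_+)}+c_\Lambda\one_{(-\Lambda,\Lambda)},
\]
where $c_\Lambda>0$ makes the integral vanish.

Carry out this construction at each $y_i$, with a common $\Lambda$. Let $\bar Z_i$ be the solution of \eqref{eq:lag} with $\rr=0$, $k=q=0$ and the Riemann data at $y_i$. Define $Z$ as
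\[
\bar Z+\sum_i\big(Z_i^{\rm fan}-\bar Z_i\big)
\]
with the pairs \eqref{eq:redis} added to $(e,f)$. By linearity, this is a conservative solution with data $W^0$.

For small $t$ the fans are disjoint, and $\bar Z-\bar Z_i\to0$ uniformly in and near the $i$-th fan as $t\to0$. Inside this fan $\tau=\ep+o(1)$, $|\rr|=\varpi$ and $k\geq c-o(1)$. Near its edges $\tau\leq\max\tau_\pm+o(1)$, $|\rr|\leq\varpi$ and $k\geq b-o(1)$. These errors do not depend on $\Lambda$. Outside the fans $W=\bar W$, $\rr=0$, and $k$ is the sum of the functions $\phi$. Hence, for some $T>0$ independent of $\Lambda$, $Z$ is a subsolution on $[0,T)$ with $\Omega=\bigcup_i\{|y-y_i|<\Lambda t\}$. Here $M$ is constant, because $q$ is bounded and $k$ has a positive lower bound on $\Omega$.

For Riemann data the errors vanish, so we may take $T=\infty$, with global bounds. In general we choose $\Lambda$ large and apply Proposition \ref{p:cont}. In both cases Proposition \ref{p:ci} completes the proof.
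\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:p2}

For a non--increasing function $\delta(L)$, the integral $\int_1^\infty\log^+(1/\delta(L))L^{-2}\dd L$ converges if and only if $\sum2^{-j}\log^+(1/\delta(2^j))$ does. This property is unchanged when $\delta(L)$ is replaced by $c\,\delta(CL)$. In particular it is preserved by the bi--Lipschitz change from $x_d$ to $y$.

If regulated data have a jump, then $\cI(U^0)<\infty$ by \eqref{eq:lower}, and the solutions constructed for Theorem \ref{t:1} have all the properties in (ii) and (iii). Regulated data without jumps have a continuous representative. For these, \eqref{eq:taubar} shows that $T^*>0$, and that the classical density is unbounded on $(0,T^*)\times\R^d$ if $T^*<\infty$. We may therefore assume $T^*>0$, and the last sentence of (i) follows from the first.

\begin{proof}[Proof of (ii) and (iii)]
Let $W^0$ be constant on $(-\infty,-R)$ and on $(R,\infty)$, and put $I=[-R-1,R+1]$. Let $\chi$ be a cut--off supported in $I$ and equal to $1$ on $[-R,R]$. If $g$ is the best $L$-Lipschitz approximation of $w^0$ on $I$, then $\chi g+(1-\chi)w^0$ is $CL$-Lipschitz on $\R$. It follows that
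\[
\delta(W^0,\R,CL)\leq C\max_w\delta(w^0,I,L).
\]
So $\cI(U^0)<\infty$ gives \eqref{eq:sum} with $I_j=I$ and suitable $w_j$. Similarly, \eqref{eq:local} gives \eqref{eq:sum} for a single invariant and $I_j=[y_0-2^{-j},y_0+2^{-j}]$, where $X^0(y_0)=x_0$. Apply Propositions \ref{p:cascade} and \ref{p:ci}.
\end{proof}

\begin{proof}[Proof of (i)]
Let $U$ be a solution of class $\cS$, and fix $T'<\min\{T,T^*\}$. Let $\hat U$ be a bounded Lipschitz solution of the equations in \eqref{eq:euler}, depending on $(t,x_d)$, with $\inf\hat\tau>0$. The relative energy of $U$ with respect to $\hat U$ is $\mathcal E=\frac12\vr|U-\hat U|^2$. The standard computation \cite[Chapter V]{Da} gives
\[
\pat\mathcal E+\Div\big(\mathcal E\vv-(\tau-\hat\tau)(\vv-\hat\vv)\big)\leq-\vr(\vv-\hat\vv)\otimes(\vv-\hat\vv):\nabla_x\hat\vv+\vr(\tau-\hat\tau)^2\Div\hat\vv
\]
weakly, initial values included. Where $\vv$ is bounded, the flux is at most $\Lambda\mathcal E$ in absolute value, with $\Lambda$ depending only on $U$.

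Let $\chi$ be a non--increasing cut--off equal to $1$ on a long interval. If $U$ is bounded, we test with $\varphi=\chi(|x|+\Lambda t)$. In the periodic case we test with $\varphi=\chi(|x_d|+\Lambda t)$ and integrate over a period cell; then $\nabla_x\varphi$ is supported where $\vv$ is bounded. In both cases, for a.e.\ $t<T'$,
\begin{equation}\label{eq:rel}
\int\varphi\,\mathcal E(t)\leq\int\varphi\,\mathcal E(0)+C\|\nabla_x\hat\vv\|_\infty\int_0^t\!\!\int\varphi\,\mathcal E .
\end{equation}

Put $\delta_j=\delta(W^0,\R,2^j)$. If some $\delta_j$ vanishes, then $\bar U$ is Lipschitz and Gronwall's lemma applies. Otherwise let $\eta$ be a mollifier in $y$ of radius $h=\delta_j^{2/3}$, and set $W_j=\eta*\bar W$. Comparing $W^0$ with its best $2^j$-Lipschitz approximation, and recalling that the Riemann invariants are merely translated, we get for $t<T'$
\[
\|\pay W_j\|_\infty\leq C(2^j+h^{-3/2}\delta_j)\leq C2^j,\qquad\|(W_j-\bar W)(t)\|_{L^2}\leq C(\delta_j+2^jh)\leq C2^jh .
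\]
Here we used that $W_j-\bar W$ is supported in a fixed bounded set. The field $W_j$ solves \eqref{eq:RI} with $\rr=0$ and inherits the lower bound of $\bar\tau$. With the map $X_j=\eta*\bar X$ it therefore defines a Lipschitz solution $U_j$ of the Euler equations, with $|\nabla_xU_j|\leq C2^j$. Since $|X_j-\bar X|\leq Ch$,
\[
\int\varphi\,|U_j-\bar U|^2(t)\leq C\ep_j,\qquad\text{where }\ \ep_j=4^j\delta_j^{4/3}.
\]
Let $H(t)=\int_0^t\int\varphi\vr|U-\bar U|^2$. Inequality \eqref{eq:rel} for $\hat U=U_j$ and the triangle inequality give
\[
H'\leq C2^j(\ep_j+H)\qquad\text{a.e.\ on }(0,T'),\ \text{for all }j\geq1,
\]
with $C$ independent of $j$. Where $H>0$, use this for the smallest $j$ with $\ep_j\leq H$, if there is one. We obtain
\[
\frac{H'}H\sum_j2^{-j}\one_{\ep_j\leq H}\leq4C .
\]
Since $H(0)=0$, integration yields
\[
\sum_j2^{-j}\log^+\frac{H(T')}{\ep_j}\leq4CT' .
\]
If $H(T')>0$, this contradicts $\cI(U^0)=\infty$. Hence $U=\bar U$ wherever $\varphi>0$. As $\chi$ and $T'$ were arbitrary, (i) follows.
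\end{proof}

We illustrate the criterion. For log--Lipschitz data, mollification gives $\delta(U^0,\R,L)\leq Ce^{-cL}$, so (i) applies. Suppose instead that, near $0$, a Riemann invariant equals a constant $c$ for $x_d\leq0$ and $c+x_d|\log x_d|^\beta$ for $x_d>0$, where $\beta>1$. Then \eqref{eq:lower} holds for large $L$ with $h_L=\exp(-(4L)^{1/\beta})$, so (iii) applies. Finally, $\cI(U^0)=\infty$ as soon as $\delta(U^0,\R,L)\leq e^{-L}$ along some sequence $L\to\infty$, however sparse. Uniqueness is thus compatible with great roughness at the intermediate scales.

\section{Maximal dissipation}\label{s:max}

Let $\mu[\vr,\vv]\geq0$ denote minus the left--hand side of \eqref{eq:energy}. In \cite{BKM}, a solution is called {\em entropy production measure admissible} if no other solution agrees with it up to some time $t_0\geq0$ and has a larger measure $\mu$ afterwards. It is shown there that the classical 1D solution fails this test for Riemann data which satisfy \eqref{eq:BKM} but not \eqref{eq:delta}. We can now decide the question for every planar datum with a global classical solution.

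\begin{theorem}
Let the data be planar with $T^*=\infty$. Within the class $\cS$, the classical 1D solution is entropy production measure admissible if and only if $\cI(U^0)=\infty$. If the data are regulated and have a jump, it fails this criterion already among bounded solutions.
\end{theorem}

\begin{proof}
If $\cI(U^0)=\infty$, there is no other solution. Otherwise the subsolution of Proposition \ref{p:cascade} is available. In its continuation by Proposition \ref{p:cont}, replace $k_0$ by $k_0/2$ in the first step. The line $t=t_0$ is not part of $\Omega$, so we still have a subsolution, but it is no longer conservative. Proposition \ref{p:ci} gives solutions with $\mu\geq0$ and $\mu\neq0$, which are bounded if the data are regulated and have a jump. The classical solution has $\mu=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} D. W. Boutros, S. Markfelder: Non-uniqueness of global-in-time admissible weak solutions to the isentropic compressible Euler equations for a dense set of initial data. arXiv:2606.14308.

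\bibitem{Br} Y. Brenier: Solutions with concentration to the Riemann problem for the one-dimensional Chaplygin gas equations. J. Math. Fluid Mech. 7 (2005), S326--S331.

\bibitem{BKM} J. B\v rezina, O. Kreml, V. M\'acha: Non-uniqueness of delta shocks and contact discontinuities in the multi-dimensional model of Chaplygin gas. NoDEA Nonlinear Differential Equations Appl. 28 (2021); arXiv:1809.05342.

\bibitem{CC} G.-Q. Chen, J. Chen: Stability of rarefaction waves and vacuum states for the multidimensional Euler equations. J. Hyperbolic Differ. Equ. 4 (2007), 105--122.

\bibitem{CDK} E. Chiodaroli, C. De Lellis, O. Kreml: Global ill-posedness of the isentropic system of gas dynamics. Comm. Pure Appl. Math. 68 (2015), 1157--1190.

\bibitem{Da} C. M. Dafermos: Hyperbolic Conservation Laws in Continuum Physics, 4th edition. Springer, 2016.

\bibitem{DS1} C. De Lellis, L. Sz\'ekelyhidi Jr.: The Euler equations as a differential inclusion. Ann. of Math. 170 (2009), 1417--1436.

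\bibitem{DS2} C. De Lellis, L. Sz\'ekelyhidi Jr.: On admissibility criteria for weak solutions of the Euler equations. Arch. Ration. Mech. Anal. 195 (2010), 225--260.

\bibitem{DIS} L. De Rosa, M. Inversi, G. Stefani: Weak-strong uniqueness and vanishing viscosity for incompressible Euler equations in exponential spaces. arXiv:2204.12779.

\bibitem{FK} E. Feireisl, O. Kreml: Uniqueness of rarefaction waves in multidimensional compressible Euler system. J. Hyperbolic Differ. Equ. 12 (2015), 489--499.

\bibitem{GK} B. Gebhard, J. J. Kolumb\'an: On bounded two-dimensional globally dissipative Euler flows. SIAM J. Math. Anal. 54 (2022).

\bibitem{Ho} K. Horimoto: Non-uniqueness of admissible weak solutions to the two-dimensional barotropic compressible Euler system with contact discontinuities. arXiv:2603.23921.

\bibitem{KM} C. Klingenberg, S. Markfelder: The Riemann problem for the multidimensional isentropic system of gas dynamics is ill-posed if it contains a shock. Arch. Ration. Mech. Anal. 227 (2018), 967--994.

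\bibitem{Ko} P. Koosis: The Logarithmic Integral I. Cambridge University Press, 1988.

\bibitem{KS} S. G. Krupa, L. Sz\'ekelyhidi Jr.: Contact discontinuities for 2-D isentropic Euler are unique in 1-D but wildly non-unique otherwise. arXiv:2409.11296.

\bibitem{Ma1} S. Markfelder: Convex Integration Applied to the Multi-Dimensional Compressible Euler Equations. Lecture Notes in Mathematics 2294, Springer, 2021.

\bibitem{Ma2} S. Markfelder: A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion. arXiv:2311.00851.

\bibitem{Me} F. Mengual: Non-uniqueness of admissible solutions for the 2D Euler equation with $L^p$ vortex data. arXiv:2304.09578.

\bibitem{MS} N. G. Meyers, J. Serrin: $H=W$. Proc. Nat. Acad. Sci. U.S.A. 51 (1964), 1055--1056.

\bibitem{Wa} D. H. Wagner: Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions. J. Differential Equations 68 (1987), 118--136.

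\bibitem{Conv} A converse to the relative energy inequality for incompressible Euler flows. Preprint, arXiv:2612.45491.

\end{thebibliography}

\end{document}
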